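\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathcal{V}}
\renewcommand{\epsilon}{\varepsilon}

\title{Exact extremal eigenvalues of highly connected quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the supremum and the infimum, over all choices of edge lengths with a given sum, of every Laplacian eigenvalue of every $20$-edge-connected graph.
Each takes one of two values, and the cuts of the graph decide which.
The case of the spectral gap proves a conjecture of Band and L\'evy for these graphs, and hence for almost all graphs.
We also treat graphs with pendant trees, and we show that computing the supremum is NP-hard.
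The proofs rest on a rounding lemma: if the eigenvalue counting function exceeds its Weyl term, then the edge lengths can be rounded to integers whose odd values form a cut.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extreme values that an eigenvalue of a quantum graph can take when the graph and its total length are prescribed.
Let $G$ be a finite connected graph with vertex set $V$ and non-empty edge set $E$.
Loops and parallel edges are allowed.
A metric $\ell:E\to(0,\infty)$ turns each edge into an interval, and we write $L(\ell)$ for the sum of the lengths.
The Laplacian acts by $f\mapsto -f''$ on continuous functions whose outgoing derivatives add up to zero at every vertex.
We denote its eigenvalues by
\[
	0=\lambda_0(\ell)<\lambda_1(\ell)\le\lambda_2(\ell)\le\ldots
\]
Following Ariturk \cite{A}, for $j\ge1$ we set
\[
	\Lambda_j(G)=\sup_\ell L(\ell)^2\lambda_j(\ell),
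	\qquad
	\mu_j(G)=\inf_\ell L(\ell)^2\lambda_j(\ell).
\]
The basic problem is to compute these numbers from $G$.
Let $\beta=|E|-|V|+1$ be the Betti number of $G$, and let $p$ be the number of pendant vertices.

Nicaise \cite{N} proved that $\mu_1(G)\ge\pi^2$, and Friedlander \cite{F} proved that
\begin{equation}\label{fried}
	\mu_j(G)\ge\Big(\frac{j+1}{2}\Big)^2\pi^2.
\end{equation}
Band and L\'evy \cite{BL} found $\mu_1(G)$ for every graph.
Upper bounds for $\Lambda_1(G)$ were given by Kennedy, Kurasov, Malenov\'a, and Mugnolo \cite{KKMM}, by Rohleder \cite{R} for trees, and in \cite{BL}.
Band and L\'evy conjectured that $\Lambda_1(G)$ is always realized by a contraction of $G$ which is a stower or a dipole.
A stower consists of loops and pendant edges at one vertex, and a dipole, or mandarin, consists of parallel edges between two vertices.

Ariturk \cite{A} computed $\Lambda_j(G)$ for all $j$ when $G$ is a tree.
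He also computed $\Lambda_1(G)$ for $K_4$, and for graphs without loops or pendant vertices which become trees when one vertex is deleted.
For general graphs he proved that $\Lambda_j(G)\le(j-1+2\beta+p/2)^2\pi^2$.
Berkolaiko, Kennedy, Kurasov, and Mugnolo \cite{BKKM} showed that, for graphs other than cycles,
\begin{equation}\label{bkkm}
	\Lambda_j(G)\le\Big(j-1+\frac{3\beta+p}{2}\Big)^2\pi^2,
	\qquad
	\mu_j(G)\ge\Big(j+1-\frac{\beta+p}{2}\Big)^2\pi^2,
\end{equation}
where the second bound requires $j+1\ge\beta+p$.
Kurasov and Serio \cite{KS} found special graphs for which these bounds are attained.

We compute $\Lambda_j(G)$ and $\mu_j(G)$ exactly, for all $j$, on a class which contains almost all graphs.
For $S\subset V$, the cut $\partial S$ is the set of edges with exactly one endpoint in $S$.
We allow $S=\emptyset$.
The graph is $\eta$-edge-connected if $|\partial S|\ge\eta$ whenever $\emptyset\ne S\ne V$.
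Let $G-\partial S$ be the graph obtained by deleting the edges of the cut.
Let $\tau(S)$ be its number of components plus its number of independent cycles.

\begin{Theorem}\label{thmmax}
Let $G$ be $20$-edge-connected, and let $j\ge1$.
If there is a set $S\subset V$ such that $j+1-\tau(S)$ is even and non-negative, then
\[
	\Lambda_j(G)=(j+\beta)^2\pi^2.
\]
Otherwise,
\[
	\Lambda_j(G)=(j-1+\beta)^2\pi^2.
\]
\end{Theorem}

\begin{Theorem}\label{thmmin}
Let $G$ be $20$-edge-connected, and let $j\ge1$.
If there is a set $S\subset V$ such that $j-|\partial S|$ is even and non-negative, then
\[
	\mu_j(G)=j^2\pi^2.
\]
Otherwise,
\[
	\mu_j(G)=(j+1)^2\pi^2.
\]
\end{Theorem}

In both theorems the main point is that no intermediate value occurs.
When pendant trees are present, the cuts no longer play a role.

\begin{Theorem}\label{thmtrees}
Let $G_0$ be $20$-edge-connected, possibly a single vertex with no edges.
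Form $G$ by attaching at least two trees to $G_0$, each by a single edge.
For $j\ge1$,
\[
	\Lambda_j(G)=\Big(j-1+\beta+\frac p2\Big)^2\pi^2,
	\qquad
	\mu_j(G)=\max\Big(j+1-\frac p2,\ \frac{j+1}2\Big)^2\pi^2.
\]
\end{Theorem}

When $G_0$ is a point, the first formula is the theorem of \cite{A} on trees.
For the spectral gap we obtain the following.

\begin{Corollary}\label{corgap}
Let $G$ be $20$-edge-connected with at least two vertices.
If $V$ can be partitioned into two sets which induce trees, then $\Lambda_1(G)=(\beta+1)^2\pi^2$.
Otherwise, $\Lambda_1(G)=\beta^2\pi^2$.
\end{Corollary}

The first value belongs to the dipole obtained by contracting the two trees.
The second belongs to the stower obtained by contracting a spanning tree.
So the conjecture of Band and L\'evy holds for these graphs.
It also holds for the graphs in Theorem \ref{thmtrees}.
The proportion of graphs on $n$ labelled vertices which are $20$-edge-connected tends to one as $n\to\infty$.

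\begin{Corollary}\label{corkn}
Let $n\ge21$, let $\beta=\binom{n-1}2$, and let $j_0=\beta+2-\lfloor n^2/4\rfloor$.
Then $\Lambda_j(K_n)=(j+\beta)^2\pi^2$ if $j\ge j_0$ and at least one of $n$ and $j-j_0$ is even.
In all other cases $\Lambda_j(K_n)=(j-1+\beta)^2\pi^2$.
\end{Corollary}

\begin{Corollary}\label{cornp}
Computing $\Lambda_j(G)$ from $G$ and $j$ is NP-hard.
\end{Corollary}

Some hypothesis on the connectivity is needed.
Example \ref{bigons} shows that Theorems \ref{thmmax} and \ref{thmmin} fail for $2$-edge-connected graphs.
The number $20$ comes from our method, and we do not know the smallest number that works.

All of these results follow from one lemma.
Call a metric \emph{non-integral} if no edge has integer length.
Let $N(\ell)$ be the number of eigenvalues in $[0,\pi^2]$, counted with multiplicity.
The Weyl term for $N(\ell)$ is $L(\ell)$.

\begin{Lemma}\label{lemround}
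Let $G$ be $20$-edge-connected, and let $\ell$ be a non-integral metric with $N(\ell)>L(\ell)$.
Then $N(\ell)\le L(\ell)+1$.
Moreover, there is a forest $B\subset E$ such that the integers
\[
	n_e=\lceil\ell(e)\rceil \quad (e\in B),
	\qquad
	n_e=\lfloor\ell(e)\rfloor \quad (e\notin B)
\]
have the following properties.
\begin{enumerate}
\item[(i)] $\sum_{e\in E} n_e=N(\ell)-1$.
\item[(ii)] The edges with $n_e$ odd form a cut.
\item[(iii)] $\sum_{e\in B}(n_e-\ell(e))<1/2$.
\end{enumerate}
\end{Lemma}

Section 2 expresses $N(\ell)$ through a quadratic form on $\R^V$ and gives examples.
In Section 3 we prove Lemma \ref{lemround}.
In Section 4 we deduce the theorems and the corollaries.

Several of our tools come from earlier work.
The reduction to the vertices is the usual Dirichlet-to-Neumann argument; see \cite{BK,F2}.
The trace estimate in Section 3 is a form of the Birman--Schwinger principle.
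Lemma \ref{lemgreen} extends to signed graphs an identity of Richman, Shokrieh, and Wu \cite[Theorem C]{RSW} on two-component forests, and its proof follows theirs.
The idea of combining such resistance identities with edge connectivity is due to Cinkir \cite{C}, who used it to estimate the tau constant.
Edge connectivity was used to bound the spectral gap from below in \cite{BL,BKKM}.
Other recent work on extremal problems for quantum graphs treats critical metrics \cite{Cao} and eigenvalue ratios \cite{HKR}.

\section{Background}

General references for this section are \cite{BK} and \cite[Section 2]{A}.
Let $N_<(\ell)$ be the number of eigenvalues in $[0,\pi^2)$.
If $N_<(\ell)\le j$, then $\Lambda_j(G)\ge L(\ell)^2\pi^2$.
Conversely, if $c>0$ and $\Lambda_j(G)>c^2\pi^2$, then rescaling a suitable metric gives a non-integral $\ell$ with $N_<(\ell)\le j$ and $L(\ell)>c$.
In the same way, $N(\ell)\ge j+1$ implies $\mu_j(G)\le L(\ell)^2\pi^2$.
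If $\mu_j(G)<c^2\pi^2$, then some non-integral $\ell$ has $N(\ell)\ge j+1$ and $L(\ell)<c$.

Fix a non-integral metric.
For each edge write $\ell(e)=m_e+x_e$, with $m_e$ an integer and $0<x_e<1$.
Define
\[
	\sigma_e=(-1)^{m_e},\qquad
	\vartheta_e=\frac{\pi x_e}2,\qquad
	t_e=\tan\vartheta_e,\qquad
	X=\sum_{e\in E}x_e.
\]
If $e$ has endpoints $u$ and $v$, define linear functionals on $\R^V$ by
\[
	a_e(f)=f(u)+\sigma_ef(v),\qquad b_e(f)=f(u)-\sigma_ef(v).
\]
The \emph{vertex form} is $Q=\sum_eQ_e$, where
\begin{equation}\label{qe}
	Q_e(f)=\frac{b_e(f)^2}{t_e}-t_ea_e(f)^2
	=2\cot(\pi x_e)\big(f(u)^2+f(v)^2\big)-\frac{4\sigma_ef(u)f(v)}{\sin\pi x_e}.
\end{equation}
For a quadratic form $P$, let $\nu(P)$ be the largest dimension of a subspace on which $P\le0$.

\begin{Lemma}\label{lemcount}
For a non-integral metric,
\begin{equation}\label{count}
	N(\ell)=\sum_em_e+\nu(Q),\qquad N_<(\ell)=\sum_em_e+|V|-\nu(-Q).
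\end{equation}
In particular, $N(\ell)-L(\ell)=\nu(Q)-X$.
Let $M$ be an integer with $2M>\max\ell$, and let $\ell^*=2M-\ell$.
Then
\begin{equation}\label{reflect}
	N(\ell^*)-L(\ell^*)=L(\ell)-N_<(\ell)-\beta+1.
\end{equation}
\end{Lemma}

\begin{proof}
Consider the form $\int(|g'|^2-\pi^2|g|^2)$ on continuous functions which are in $H^1$ on each edge.
Since $\ell$ is non-integral, each such function is uniquely the sum of a function vanishing on $V$ and a continuous function solving $-g''=\pi^2g$ on each edge.
Integration by parts shows that the two summands are orthogonal for the form.
On functions vanishing on $V$, the form is non-degenerate and has $\sum m_e$ negative eigenvalues.
On the solution with vertex values $f$, it equals $\frac\pi2Q(f)$.
The min-max principle gives \eqref{count}.

Passing from $\ell$ to $\ell^*$ replaces $m_e$ by $2M-1-m_e$ and $t_e$ by $1/t_e$, and it interchanges $a_e$ and $b_e$.
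So the vertex form of $\ell^*$ is $-Q$, and \eqref{reflect} follows from \eqref{count}.
\end{proof}

We will also use the rule for edges in series.
Let $e_1$ join $u$ to $w$ and let $e_2$ join $w$ to $v$.
Assume their fractional parts $x_1$ and $x_2$ satisfy $x_1+x_2\ne1$.
Completing the square in $f(w)$ gives
\begin{equation}\label{series}
	Q_{e_1}(f)+Q_{e_2}(f)=\frac{2\sin\pi(x_1+x_2)}{\sin\pi x_1\,\sin\pi x_2}\big(f(w)-z\big)^2+Q_e(f).
\end{equation}
Here $z$ is a linear combination of $f(u)$ and $f(v)$, and $e$ is an edge from $u$ to $v$ of length $\ell(e_1)+\ell(e_2)$.
The coefficient of the square is negative exactly when $x_1+x_2>1$.

The next lemma produces nearly maximal metrics.

\begin{Lemma}\label{lemshort}
Let $B\subset E$ be a forest.
Fix non-integer lengths on $E\setminus B$, and give each edge of $B$ length $\delta$.
Assume that $\sum_{e\notin B}Q_e$ is positive definite on a $q$-dimensional space of functions which are constant on the components of $(V,B)$.
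If $\delta$ is small, then
\[
	N_<(\ell)\le\sum_em_e+|V|-|B|-q.
\]
\end{Lemma}

\begin{proof}
With $t=\tan(\pi\delta/2)$, we have $Q=t^{-1}\sum_{e\in B}b_e^2+\sum_{e\notin B}Q_e+O(t)$.
The form $\sum_{e\in B}b_e^2$ has rank $|B|$, and its kernel contains the given space.
For small $t$, the form $Q$ is therefore positive definite on the sum of the given space and a complement of this kernel.
Hence $\nu(-Q)\ge|B|+q$, and \eqref{count} applies.
\end{proof}

\begin{Example}\label{stower}
Assume that no edge of $G$ joins two pendant vertices.
Let $B$ consist of the edges of a spanning tree other than the pendant edges, so that $|B|=|V|-1-p$.
Give the pendant edges length $1/2-\epsilon$, and give the $\beta$ edges outside the tree length $1-\epsilon$.
Then add $j-1$ to the length of one edge outside $B$.
By \eqref{qe}, the form $\sum_{e\notin B}Q_e$ is positive definite on functions supported on the pendant vertices.
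Lemma \ref{lemshort} gives $N_<(\ell)\le j$.
Letting $\delta\to0$ and then $\epsilon\to0$, we obtain
\begin{equation}\label{stowereq}
	\Lambda_j(G)\ge\Big(j-1+\beta+\frac p2\Big)^2\pi^2.
\end{equation}
The limiting graph is a stower, as in \cite{BL}.
\end{Example}

\begin{Example}\label{bigons}
Let $q\ge7$, and take vertices $o,u_1,v_1,\ldots,u_q,v_q$.
Join $o$ to each of the other vertices by an edge of length $1/4$.
Join $u_i$ to $v_i$ by two edges, of lengths $2/3$ and $5/3$.
This graph is $2$-edge-connected.
If $f(o)=0$, then
\[
	Q(f)=\Big(2-\frac4{\sqrt3}\Big)\sum_{v\ne o}f(v)^2.
\]
Thus $N(\ell)\ge3q$, while $L(\ell)=17q/6<3q-1$.
So $\mu_j(G)<j^2\pi^2$ for $j=3q-1$.
Applying \eqref{reflect} to the metric $2-\ell$ shows that $\Lambda_j(G)>(j+\beta)^2\pi^2$ for $j=N_<(2-\ell)$.
\end{Example}

\section{Eigenvalue estimates}

This section is devoted to Lemma \ref{lemround}.
Fix a non-integral metric and a vertex $o$, and let
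\[
	\VV=\{f\in\R^V: f(o)=0\}.
\]
Given positive numbers $w_e$, consider the form
\begin{equation}\label{h}
	H=\sum_{e\in E}\Big(\frac{b_e^2}{t_e}+w_ea_e^2\Big).
\end{equation}
It is positive definite on $\VV$.
For a linear functional $c$, let $r(c)$ be the smallest non-negative number such that $c^2\le r(c)H$ on $\VV$.
This is an effective resistance.
Edge connectivity enters through the following inequality.

\begin{Lemma}\label{lemgreen}
If $G$ is $\eta$-edge-connected, then
\[
	\frac\eta4\sum_{e\in E}\Big(\frac{r(b_e)^2}{t_e}+w_e\,r(a_e)^2\Big)\le\sum_{e\in E}\min\big(r(a_e),r(b_e)\big).
\]
\end{Lemma}

\begin{proof}
We may assume $|V|\ge2$.
Write $H=\sum_c\omega_cc^2$, where $c$ runs over the indexed family of the $2|E|$ functionals $a_e$ and $b_e$.
Regard $H$ as a matrix indexed by $V\setminus\{o\}$.
Let $K$ be its inverse, extended by a zero row and column at $o$.
Then $r(z)=z^TKz$ for every functional $z$.
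The Cauchy--Binet formula gives
\[
	r(z)\det H=\sum_F\Big(\prod_{c\in F}\omega_c\Big)\det(F,z)^2.
\]
The sum is over subfamilies $F$ of size $|V|-2$ which are linearly independent on $\VV$.

View such an $F$ as a set of edges on $V$.
The common kernel of $F$ in $\VV$ is a line, and it is defined by equations of the form $f(u)=\pm f(v)$.
So it is spanned by a function $\chi_F$ which equals $\pm1$ on one component $U_F$ of $(V,F)$ and vanishes elsewhere.
We have $o\notin U_F$.
By independence, exactly $|U_F|-1$ members of $F$ lie in this component.
Since $\det(F,z)$ is a multiple of $z(\chi_F)$,
\begin{equation}\label{mix}
	r(z)=\sum_F\rho_F\,z(\chi_F)^2,
	\qquad
	\rho_F=\frac{k_F}{\det H}\prod_{c\in F}\omega_c,
\end{equation}
where $k_F>0$ does not depend on the weights.

Let $y=\sum_F\rho_F$.
If $e\in\partial U_F$, then $a_e(\chi_F)^2=b_e(\chi_F)^2=1$.
Therefore
\begin{equation}\label{cutbound}
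	\sum_e\min\big(r(a_e),r(b_e)\big)\ge\sum_F\rho_F|\partial U_F|\ge\eta y.
\end{equation}

It remains to compute $y$.
Put $g_v=K_{vv}$.
For each $c$ in the family, write $c(f)=f(u)-\epsilon f(v)$ with $\epsilon=\pm1$, and put $h_c=\epsilon K_{uv}$.
Then $r(c)=g_u+g_v-2h_c$.
By \eqref{mix},
\[
	\sum_F\rho_F|U_F|=\sum_vg_v=\sum_vg_v(HK)_{vv}
	=\sum_c\omega_c\big(g_u(g_u-h_c)+g_v(g_v-h_c)\big).
\]
Next, apply $\omega_c\,\partial/\partial\omega_c$ to $g_u\det H$, and use \eqref{mix}.
The derivatives of $\det H$ and $g_u$ with respect to $\omega_c$ are $r(c)\det H$ and $-(g_u-h_c)^2$.
Hence
\[
	\sum_{F\ni c}\rho_F\chi_F(u)^2=\omega_c\big(r(c)g_u-(g_u-h_c)^2\big)=\omega_c(g_ug_v-h_c^2).
\]
The sum of the left side over $c$ is $\sum_F\rho_F(|U_F|-1)$.
Subtracting this from the previous identity gives
\[
	y=\sum_c\omega_c\Big(\frac14r(c)^2+\frac34(g_u-g_v)^2\Big)\ge\frac14\sum_c\omega_c\,r(c)^2.
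\]
Together with \eqref{cutbound}, this proves the lemma.
\end{proof}

From now on we take $w_e=2t_e$ in \eqref{h}, and we set $s_e=3t_e\,r(a_e)$.
Note that
\begin{equation}\label{qh}
	Q=H-3\sum_et_ea_e^2.
\end{equation}

\begin{Lemma}\label{lemtrace}
If $G$ is $20$-edge-connected, then $\sum_e\min(1,2s_e)\le X$.
\end{Lemma}

\begin{proof}
For an edge $e$, write $t=t_e$, $x=x_e$, $\xi=2r(a_e)$, $\zeta=2r(b_e)$, and $s=2s_e=3t\xi$.
Define
\[
	\Delta_e=\frac{15\zeta^2}{2t}+15t\xi^2-3\min(\xi,\zeta).
\]
Lemma \ref{lemgreen} with $\eta=20$ says that $\sum_e\Delta_e\le0$.
So it suffices to show that
\begin{equation}\label{edge}
	\min(1,s)\le x+\Delta_e.
\end{equation}
For $0\le\theta\le1$, we have $\min(\xi,\zeta)\le\theta\xi+(1-\theta)\zeta$.
Minimizing over $\zeta$ gives
\begin{equation}\label{delta}
	\Delta_e\ge\frac{5s^2}{3t}-\frac{\theta s}t-\frac{3(1-\theta)^2t}{10}.
\end{equation}
Maximizing over $s$ then gives
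\begin{equation}\label{sdelta}
	s-\Delta_e\le\frac{3(t+\theta)^2}{20t}+\frac{3(1-\theta)^2t}{10}.
\end{equation}
The function $x=\frac2\pi\arctan t$ is concave in $t$, and $x\ge1-\frac2{\pi t}\ge1-\frac2{3t}$.
There are three cases.

\emph{Case 1:} $t\le1$.
Take $\theta=0$.
The right side of \eqref{sdelta} is $9t/20$, and $x\ge t/2$ by concavity.

\emph{Case 2:} $1\le t\le7/3$.
Take $\theta=1/2$.
The right side of \eqref{sdelta} is
\[
	\frac{9t}{40}+\frac3{20}+\frac3{80t}.
\]
This is convex in $t$.
At $t=1$ it equals $33/80<1/2=x$, and at $t=7/3$ it equals $387/560<5/7\le x$.
So it is at most $x$ on the whole interval.

\emph{Case 3:} $t\ge7/3$.
Take $\theta=1$ in \eqref{delta}.
If $s\ge1$, then $\Delta_e\ge\frac2{3t}\ge1-x$.
If $s\le1$, then
\[
	x+\Delta_e-s\ge(1-s)\Big(1-\frac{5s+2}{3t}\Big)\ge0.
\]
Thus \eqref{edge} holds in every case.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemround}]
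By Lemma \ref{lemcount}, the hypothesis is that $\nu(Q)>X$.
Define
\[
	B=\{e\in E:2s_e\ge1\},\qquad
	\rho=\sum_{e\notin B}s_e,\qquad
	\Phi=\sum_{e\in B}\frac1{t_e}.
\]
The proof has three steps.
The first finds $\nu(Q)$, the second bounds $\Phi$, and the third produces the cut.

\emph{Step 1.}
On $\VV$, the form $P=3\sum_{e\notin B}t_ea_e^2$ is non-negative and has trace $\rho$ with respect to $H$.
So $P\le\rho H$ and $\nu(H-P)\le\lfloor\rho\rfloor$ on $\VV$.
By \eqref{qh}, we have $Q=H-P$ on the subspace of $\VV$ where $a_e=0$ for all $e\in B$.
Let $d\le|B|$ be the rank of the family $(a_e)_{e\in B}$ on $\R^V$.
This subspace has codimension at most $d+1$ in $\R^V$.
Using Lemma \ref{lemtrace}, we obtain
\[
	|B|+2\rho\le X<\nu(Q)\le d+1+\lfloor\rho\rfloor.
\]
In particular $2\rho<1+\lfloor\rho\rfloor$, which forces $\rho<1/2$.
It follows that $d=|B|$ and
\begin{equation}\label{nu}
	\nu(Q)=|B|+1\le X+1.
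\end{equation}
By Lemma \ref{lemcount}, this proves both $N(\ell)\le L(\ell)+1$ and (i).

The inequality $X<|B|+1$ can be written as $\sum_{e\notin B}x_e<1+\sum_{e\in B}(1-x_e)$.
Since $\frac\pi2(1-x_e)=\arctan(1/t_e)\le1/t_e$, we get
\begin{equation}\label{budget}
	\sum_{e\notin B}\vartheta_e<\frac\pi2+\Phi.
\end{equation}

\emph{Step 2.}
We show that if $D\subset E\setminus B$ has at most two elements, then
\begin{equation}\label{phi}
	\Phi\le\frac13\sum_{e\notin B\cup D}\vartheta_e.
\end{equation}
The graph $G-D$ is $18$-edge-connected.
Let $H'$ be the form \eqref{h} for this graph, with $w_e=6t_e$ on $B$ and $w_e=2t_e$ on the remaining edges.
Let $r'$ be the corresponding resistance.
On $\VV$ we have $P\le H/2$ and $H\ge H'-4\sum_{e\in B}t_ea_e^2$, so
\[
	Q\ge\frac12\Big(H'-10\sum_{e\in B}t_ea_e^2\Big).
\]
Suppose that $10t_e\,r'(a_e)<1$ for some $e\in B$.
Then $Q$ is positive definite on the subspace of $\VV$ where $a_{e'}=0$ for all $e'\in B\setminus\{e\}$.
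This subspace has codimension at most $|B|$ in $\R^V$, contradicting \eqref{nu}.
Therefore $r'(a_e)\ge1/(10t_e)$ for all $e\in B$.

Put $\gamma_e=\min(r'(a_e),r'(b_e))$.
Lemma \ref{lemgreen} gives
\[
	\sum_{e\notin D}\bigg(\frac92\Big(\frac{r'(b_e)^2}{t_e}+w_e\,r'(a_e)^2\Big)-\gamma_e\bigg)\le0.
\]
For $e\in B$, the summand is at least
\[
	r'(a_e)\big(27t_e\,r'(a_e)-1\big)\ge\frac{17}{100t_e}\ge\frac1{6t_e}.
\]
For $e\notin B\cup D$, the summand is at least
\[
	\frac92\Big(\frac1{t_e}+2t_e\Big)\gamma_e^2-\gamma_e\ge-\frac{t_e}{18(1+2t_e^2)}\ge-\frac{\vartheta_e}{18}.
\]
These bounds prove \eqref{phi}.
Taking $D=\emptyset$ and using \eqref{budget}, we find that $\Phi<\pi/4$.
Hence $\sum_{e\in B}(1-x_e)\le\frac2\pi\Phi<\frac12$, which is (iii).

\emph{Step 3.}
By \eqref{nu}, there is a non-zero $f\in\R^V$ such that $Q(f)\le0$ and $a_e(f)=0$ for all $e\in B$.
In particular, $|f|$ takes the same value at both ends of each edge of $B$.
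We claim that
\begin{equation}\label{claim}
	\sigma_ef(u)f(v)>0\quad\text{for every edge $e=uv$ outside $B$.}
\end{equation}

Assume the claim for the moment.
Then no edge joins a zero of $f$ to a vertex where $f\ne0$, so $f$ has no zeros.
Let $\chi$ be the sign of $f$.
For $e=uv$, the product $\chi(u)\chi(v)$ equals $-\sigma_e$ if $e\in B$, and it equals $\sigma_e$ otherwise.
In both cases it equals $(-1)^{n_e}$, and this proves (ii).
For $e\in B$ and $g\in\R^V$, we have $a_e(g)=\pm\big(\chi(u)g(u)-\chi(v)g(v)\big)$.
These functionals are linearly independent because $d=|B|$.
So $B$ contains no cycle.

It remains to prove \eqref{claim}.
Suppose that it fails for an edge $e_0$.
Let $e_1$ be an edge outside $B\cup\{e_0\}$ for which $t_e$ is largest.
Let $E'$ be the set of edges outside $B\cup\{e_0,e_1\}$.
We write $t_i$ and $\vartheta_i$ for the data of $e_i$, and we put $t_1=\vartheta_1=0$ if $e_1$ does not exist.

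If $E'$ is empty, then \eqref{phi} shows that $B$ is empty.
Then $G$ has at most two edges, so it has one vertex.
By \eqref{budget} we have $t_0t_1<1$, and so $Q(f)\ge4(1/t_0-t_1)f(o)^2>0$.
This is a contradiction.

Now assume that $E'$ is not empty, and define
\[
	\Theta'=\sum_{e\in E'}\vartheta_e,\qquad
	\Theta=\vartheta_1+\Theta',\qquad
	T=t_1+\sum_{e\in E'}t_e,\qquad
	Y=\frac1{t_0}+\Phi.
\]
Also put $z_1=\vartheta_1+\Theta'/3$ and $z_2=\vartheta_1+2\Theta'/3$.
By \eqref{phi} with $D=\{e_0,e_1\}$, and by \eqref{budget},
\begin{equation}\label{z}
	z_2\le\Theta-\Phi<\frac\pi2-\vartheta_0.
\end{equation}

We first compare $T$ with $Y$.
Let $\psi(z)=\tan z-z$.
By \eqref{z},
\[
	Y>\tan(\Theta-\Phi)+\Phi=\Theta+\psi(\Theta-\Phi)\ge\Theta+\psi(z_2).
\]
The function $\psi(z)/z^3$ increases on $(0,\pi/2)$.
For $e\in E'\cup\{e_1\}$ we have $\vartheta_e\le z_1$, and the sum of $\vartheta_e^3$ over these edges is at most $\vartheta_1^2\Theta\le z_1^3$.
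Hence $T\le\Theta+\psi(z_1)$.
For $z_1\le z\le z_2$ we have $\Theta\le3z$, and so $\Theta+\psi(z)\le3\tan z$.
Therefore
\begin{equation}\label{ty}
	\frac1T-\frac1Y\ge\int_{z_1}^{z_2}\frac{\tan^2z}{(\Theta+\psi(z))^2}\,dz\ge\frac{\Theta'}{27}.
\end{equation}

Next we estimate $Q(f)$.
Let $m$ and $M$ be the minimum and maximum of $|f|$ on $V$.
For $m\le h<M$, the cut of the set $\{|f|>h\}$ has at least $20$ edges.
None of them is in $B$, so at least $18$ are in $E'$.
Integrating over $h$ gives $\sum_{e\in E'}|b_e(f)|\ge18(M-m)$.
For $e\in E'$ we have $5\vartheta_e/3\le z_2<\pi/2$, so $\vartheta_e<\pi/3$ and $t_e\le2\vartheta_e$.
By the Cauchy--Schwarz inequality,
\[
	\sum_{e\in E'}\frac{b_e(f)^2}{t_e}\ge\frac{162}{\Theta'}(M-m)^2.
\]
For $e\in B$, we have $Q_e(f)\ge4m^2/t_e$.
Since \eqref{claim} fails for $e_0$, we have $Q_{e_0}(f)\ge4m^2/t_0-t_0(M-m)^2$.
Here $t_0<\cot z_2<3/(2\Theta')$ by \eqref{z}.
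For the other edges we use $a_e(f)^2\le4M^2$.
Adding these bounds and applying the Cauchy--Schwarz inequality once more, we obtain
\[
	\frac{Q(f)}4\ge Ym^2+\frac{40}{\Theta'}(M-m)^2-TM^2
	\ge\bigg(\Big(\frac1Y+\frac{\Theta'}{40}\Big)^{-1}-T\bigg)M^2.
\]
The right side is positive by \eqref{ty}.
This contradicts $Q(f)\le0$ and proves \eqref{claim}.
\end{proof}

\section{The extremal values}

We now deduce the results stated in the introduction.
If $G-\partial S$ has $c$ components and $\beta'$ independent cycles, then $\beta'=\beta-1+c-|\partial S|$.
Therefore
\begin{equation}\label{tau}
	\tau(S)=\beta-1+2c-|\partial S|,
	\qquad
	|\partial S|+2\beta'=\beta-1+\tau(S).
\end{equation}
For $S\subset V$, let $\chi_S$ be the function equal to $1$ on $S$ and to $-1$ elsewhere.

\begin{proof}[Proof of Theorem \ref{thmmax}]
The graph has no pendant vertices, and $\beta\ge1$.
By \eqref{stowereq}, we have $\Lambda_j(G)\ge(j-1+\beta)^2\pi^2$.

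Let $\ell$ be a non-integral metric with $N_<(\ell)\le j$ and $L(\ell)>j-1+\beta$.
Let $\ell^*=2M-\ell$ as in Lemma \ref{lemcount}.
By \eqref{reflect}, we have $N(\ell^*)>L(\ell^*)$, so Lemma \ref{lemround} applies to $\ell^*$.
The bound $N(\ell^*)\le L(\ell^*)+1$ becomes $L(\ell)\le N_<(\ell)+\beta$.
Hence $N_<(\ell)=j$ and $L(\ell)\le j+\beta$.
This proves that $\Lambda_j(G)\le(j+\beta)^2\pi^2$.

Let $n_e^*$ be the integers provided by Lemma \ref{lemround}, and put $n_e=2M-n_e^*$.
Then $n_e=\lfloor\ell(e)\rfloor$ on a forest, and $n_e=\lceil\ell(e)\rceil$ on the other edges.
So $n_e\ge0$, and the edges with $n_e=0$ form a forest.
The edges with $n_e$ odd form a cut $\partial S$.
By (i) and \eqref{reflect}, we have $\sum n_e=j+\beta$.
At least $\beta'$ edges of $G-\partial S$ have $n_e\ne0$, and these have $n_e\ge2$.
Therefore $j+\beta-|\partial S|-2\beta'$ is even and non-negative.
By \eqref{tau}, this number is $j+1-\tau(S)$.
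So if there is no set $S$ as in the theorem, then $\Lambda_j(G)=(j-1+\beta)^2\pi^2$.

Conversely, suppose that $j+1-\tau(S)$ is even and non-negative.
Let $B$ be a maximal forest in $G-\partial S$.
Put $n_e=1$ on $\partial S$, and put $n_e=2$ on the other edges outside $B$.
Add $j+1-\tau(S)$ to one of these numbers.
By \eqref{tau}, their sum is then $j+\beta$.
Give each edge outside $B$ length $n_e-\epsilon$, so that $\sum m_e=j+1-|V|+|B|$.
The function $\chi_S$ is constant on the components of $(V,B)$.
For $e\notin B$, it satisfies $a_e(\chi_S)=0$ and $b_e(\chi_S)=\pm2$.
Lemma \ref{lemshort} with $q=1$ gives $N_<(\ell)\le j$.
Letting $\delta\to0$ and then $\epsilon\to0$ shows that $\Lambda_j(G)\ge(j+\beta)^2\pi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmin}]
Let $\ell$ be a non-integral metric with $N(\ell)\ge j+1$ and $L(\ell)<j+1$.
By Lemma \ref{lemround}, we have $N(\ell)=j+1$ and $L(\ell)\ge j$.
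The lemma also gives non-negative integers with sum $j$ whose odd values form a cut $\partial S$.
Then $j-|\partial S|$ is even and non-negative.
Thus $\mu_j(G)\ge j^2\pi^2$ in all cases, and $\mu_j(G)\ge(j+1)^2\pi^2$ if there is no such set $S$.

Suppose that $S$ exists.
Put $n_e=1$ on $\partial S$ and $n_e=0$ elsewhere, and add $j-|\partial S|$ to one of these numbers.
Let $\ell(e)=n_e+\epsilon$.
Then $b_e(\chi_S)=0$ for every edge, so $Q(\chi_S)<0$.
By \eqref{count}, we have $N(\ell)\ge j+1$.
Letting $\epsilon\to0$ gives $\mu_j(G)=j^2\pi^2$.

The empty set qualifies for every even index.
So if no set qualifies for $j$, then $j$ is odd, and $\mu_j(G)\le\mu_{j+1}(G)=(j+1)^2\pi^2$.
\end{proof}

The proof of Theorem \ref{thmtrees} uses one more lemma.

\begin{Lemma}\label{lemtrees}
Let $G$ be as in Theorem \ref{thmtrees}.
Then $N(\ell)\le L(\ell)+p/2$ for every non-integral metric.
\end{Lemma}

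\begin{proof}
Consider forms of the type
\[
	\widetilde Q(f)=Q(f)+\sum_i2\cot(\pi y_i)f(v_i)^2,\qquad 0<y_i<1,
\]
where $Q$ is the vertex form of a metric graph.
Call $\nu(\widetilde Q)-X-\sum y_i$ the \emph{excess} of $\widetilde Q$.
Start with the vertex form of $(G,\ell)$, and add a term with $y_i=1/2$ at each pendant vertex.
These terms vanish, so the excess is $N(\ell)-L(\ell)-p/2$.
Suppose that it is positive.

We will modify the form while keeping the excess positive.
A small increase of $x_e$ or $y_i$ lowers the form and keeps the excess positive.
So whenever we use \eqref{series}, we may assume that the two fractional parts do not add up to one.

First we remove the trees.
Two terms at the same vertex add up to a single term, with $\cot\pi y=\cot\pi y_1+\cot\pi y_2$.
We have $y\le y_1+y_2$.
Indeed, this is clear if $y_1+y_2\ge1$, and otherwise one of the two cotangents is positive.
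So merging terms does not decrease the excess.
Now let $w$ be a vertex outside $G_0$ with one remaining edge $e=uw$ and one term, with parameter $y$.
Apply \eqref{series} with $f(v)=0$ to eliminate $w$.
This removes $e$ and produces a term at $u$ whose parameter is the fractional part of $x_e+y$.
Both $\nu(\widetilde Q)$ and $X+\sum y_i$ decrease by $\lfloor x_e+y\rfloor$, so the excess is unchanged.
Repeating these operations leaves a form on $G_0$ with one term for each attached tree.

Next we remove the terms.
For $i\ge3$, replace the $i$-th term by a loop of length $y_i$ at $v_i$.
This lowers the form, because $2\cot\pi y\ge-4\tan(\pi y/2)$.
Replace the first two terms by a new vertex $w$, joined to $v_1$ and $v_2$ by edges with fractional parts $y_1$ and $y_2$ and with arbitrary signs.
The old form is the restriction of the new one to $f(w)=0$, so the excess does not decrease.
Eliminating $w$ by \eqref{series} preserves the excess and leaves a single edge $e_0$, whose sign we can choose freely.

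We have obtained a $20$-edge-connected graph with two non-integral metrics $\ell^0$ and $\ell^1$ satisfying $N(\ell^k)>L(\ell^k)$.
We may take them to agree, except that $\ell^1(e_0)=\ell^0(e_0)+1$.
Let $B^k$ and $n^k_e$ be given by Lemma \ref{lemround}.
Then $\sum_en_e^k=\lfloor L(\ell^k)\rfloor$, and so $|B^0|=|B^1|$.
By (iii), every edge of $B^0$ has $x_e>1/2$, and $\sum_{e\notin B^1}x_e<3/2$.
Thus $B^0\setminus B^1$ has at most two elements.
It follows that the set on which $n_e^1-n_e^0$ is odd, namely $B^0\triangle B^1\triangle\{e_0\}$, has $1$, $3$, or $5$ elements.
By (ii), this set is the symmetric difference of two cuts, so it is a cut.
This contradicts $20$-edge-connectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtrees}]
Let $\ell$ be non-integral.
Applying Lemma \ref{lemtrees} to $\ell^*$ and using \eqref{reflect} gives
\[
	L(\ell)\le N_<(\ell)-1+\beta+\frac p2.
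\]
Together with \eqref{stowereq}, this proves the formula for $\Lambda_j(G)$.

The lower bound for $\mu_j(G)$ follows from Lemma \ref{lemtrees} and \eqref{fried}.
For the upper bound, let $q=\min(p,j+1)$.
Give $q$ pendant edges length $1/2+\epsilon$, and add $j+1-q$ to one of these lengths.
Give all other edges length $\epsilon$.
Then $Q$ is negative definite on functions supported on the $q$ chosen pendant vertices, so $N(\ell)\ge j+1$ by \eqref{count}.
As $\epsilon\to0$, the total length tends to $j+1-q/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corgap}]
For $j=1$, the condition in Theorem \ref{thmmax} is $\tau(S)=2$.
If $G-\partial S$ is connected, then $\partial S$ is empty and $\tau(S)=1+\beta>2$.
So $\tau(S)=2$ holds exactly when $S$ and its complement induce trees.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corkn}]
The graph $K_n$ is $(n-1)$-edge-connected.
By \eqref{tau}, we have $\tau(S)=\beta+3-s(n-s)$ if $|S|=s$ and $0<s<n$.
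Otherwise $\tau(S)=\beta+1$.
So the smallest value of $\tau$ is $j_0+1$.
If $n$ is odd, then all values of $\tau$ have the same parity.
If $n$ is even, then $s=n/2-1$ gives the value $j_0+2$.
Now apply Theorem \ref{thmmax}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cornp}]
Let $A$ be a simple graph with $n$ vertices and $m$ edges, and let $\kappa$ be the size of its largest cut.
Computing $\kappa$ is NP-hard \cite{GJS}.
Add two vertices $u$ and $v$, joined to each other by $M=10n+m+20$ parallel edges.
Join each of them to each vertex of $A$ by ten parallel edges.
The resulting graph $G$ is $20$-edge-connected.

If $S$ separates $u$ from $v$, then $G-\partial S$ has two components.
By \eqref{tau}, the minimum of $\tau$ over such sets is $\beta+3-M-10n-\kappa$.
Every other set has $|\partial S|\le20n+m$, so its value of $\tau$ is at least $\beta+1-20n-m$, which is larger.
By Theorem \ref{thmmax}, the least $j$ with $\Lambda_j(G)=(j+\beta)^2\pi^2$ is $\beta+2-M-10n-\kappa$.
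So the numbers $\Lambda_1(G),\ldots,\Lambda_\beta(G)$ determine $\kappa$.
\end{proof}

\end{document}
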